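\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Type II blow-up with exponential nonlinearity]{Type II blow-up for autonomous parabolic equations with exponential nonlinearity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^3$ be a smooth bounded domain. We consider the Dirichlet problem for
$$u_t-\Delta u=e^u+F(x,u)\quad\text{in }\Omega\times(0,T).$$
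We show that $F$ can be chosen smooth, compactly supported, independent of time and arbitrarily small in any $C^k$ norm, so that a nonnegative solution has type II blow-up at a single prescribed interior point. Its maximum can grow like $(T-t)^{-\alpha}$ for any $\alpha>2$, or faster than any given function, instead of $-\log(T-t)$. Thus the type I estimate, which survives radial perturbations of this kind for radially decreasing solutions, has no stable extension to general solutions in dimension three. The case $F=0$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded domain in $\R^3$ and $Q_T:=\Omega\times(0,T)$. We are concerned with nonnegative classical solutions of
\begin{equation}\label{P}
\left\{\begin{array}{rll}
u_t-\Delta u&=f(x,u)\quad&\text{in }Q_T,\\
u&=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)&=u_0&\text{in }\Omega,
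\end{array}\right.
\end{equation}
where $f$ is smooth and grows like $e^u$. The case $f=e^u$ is the solid fuel ignition model \cite{BE}. For exponential source terms, P.-T. Nguyen \cite{Ng} proved existence of solutions when the data are measures with small fractional maximal potentials. Our subject is the complementary question of how solutions cease to exist. If the maximal existence time $T$ is finite, blow-up is said to be of \emph{type I} when
\begin{equation}\label{typeI}
\|u(\cdot,t)\|_{L^\infty(\Omega)}\le-\log(T-t)+C,
\end{equation}
and of \emph{type II} otherwise.

For $f=e^u$, estimate \eqref{typeI} was proved by A. Friedman and B. McLeod \cite{FM} when $u_t\ge0$. M. Fila and A. Pulkkinen \cite{FP} proved it for radially decreasing solutions in dimensions $3\le N\le 9$. Ph. Souplet \cite{So} records the existence of type II solutions as an open problem.

For the power $u^p$, type II solutions above the Joseph--Lundgren exponent were found by M. A. Herrero and J. J. L. Vel\'azquez \cite{HV}. Their construction needs the singular steady state to be stable. Between the Sobolev and Joseph--Lundgren exponents this state has infinite Morse index, and H. Matano and F. Merle \cite{MM} excluded radial type II blow-up. The non-radial examples in this range \cite{DMW,DLMWZ,DMWZ} occur for special exponents, and are built on an energy-critical bubble of lower dimension. The exponential equation in $\R^3$ also has a singular steady state of infinite Morse index, and neither construction applies to it.

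In this paper we prove that interior type II blow-up does occur in dimension three, for autonomous equations arbitrarily close to the ignition model. We begin by fixing some notation.

\smallskip
\noindent{\bf Notations and terminology.} $B_R$ is the ball of radius $R$ centered at $0\in\R^3$, $e_3=(0,0,1)$, and $u^*(y)=\log(2/|y|^2)$ is the singular steady state. The letter $C$ denotes absolute constants, unless another dependence is indicated.

\begin{definition}\label{adm}
A function $\psi:(-\tau_0,0)\to(0,\infty)$ is an \emph{admissible rate} if there are $A>0$ and numbers $\delta(t)\in(0,|t|]$ such that
\begin{itemize}
\item $\psi$ extends holomorphically to the disc $|z-t|<\delta(t)$, and $|\psi(z)|\le A\psi(t)$ there;
\item $\delta(t)^2\psi(t)\to\infty$ as $t\to0$.
\end{itemize}
\end{definition}

Examples are $|t|^{-\alpha}$ with $\alpha>2$, and $e^{1/|t|}$. Every admissible rate satisfies $t^2\psi(t)\to\infty$. By Lemma \ref{fast}, there are admissible rates which grow faster than any given function. Our main result is the following.

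\begin{theorem}\label{main}
Let $x_0\in\Omega$ and let $\psi$ be an admissible rate. Assume that $f_0\in C^\infty(\overline\Omega\times\R)$, that $f_0(\cdot,0)\ge0$, and that $f_0(x,u)=e^u$ for $x$ near $x_0$ and $u$ large. There is a compact set $\mathcal K\subset(\Omega\setminus\{x_0\})\times\R$ with the following property. For every small $T>0$ there exist $F_T\in C^\infty(\overline\Omega\times\R)$, supported in $\mathcal K$, and $0\le u_0\in C_c^\infty(\Omega)$ such that
\begin{itemize}
\item[(i)] $\|F_T\|_{C^k}\to0$ as $T\to0$, for every $k$;
\item[(ii)] the solution of \eqref{P} with $f=f_0+F_T$ is nonnegative, and blows up at time $T$ at the point $x_0$ only;
\item[(iii)] $\|u(\cdot,t)\|_{L^\infty(\Omega)}=\psi(t-T)+O(1)$ as $t\to T$, so that blow-up is of type II;
\item[(iv)] $u(x,T)-u^*(x-x_0)\to0$ as $x\to x_0$.
\end{itemize}
\end{theorem}

Take $f_0=e^u$ and $T$ small. Then $f$ is positive, increasing and convex in $u$, it equals $e^u$ for large $u$ and near the blow-up point, and \eqref{P} is a gradient flow. The domain may be a ball. To our knowledge, this is the first example of interior type II blow-up for an autonomous scalar heat equation with a supercritical source in dimension three.

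We do not decide the case $F=0$. The initial data become unbounded as $T\to0$, so one cannot pass to the limit. The theorem does show that any proof of \eqref{typeI} for $f=e^u$ in $\R^3$ must use a property, such as analyticity, which small smooth perturbations destroy. The radial theory is different, as a direct adaptation of \cite{MM,FP} shows.

\begin{proposition}\label{radial}
Let $\Omega=B_R$ and $f=e^u+F(|x|,u)$ with $F\in C_c^\infty((0,R)\times\R)$. If a radial solution of \eqref{P} blows up and attains its spatial maximum at the origin, then blow-up is of type I.
\end{proposition}

Theorem \ref{main} rests on a non-radial local solution of the unperturbed equation, whose peak moves while it collapses.

\begin{theorem}\label{local}
There exist $\e\in(0,1)$ and $C>0$ with the following property. Put
$$\xi(t)=\e(t-t^2)e_3,\qquad S=\{x:|x-\tfrac\e2e_3|=1\}.$$
For every admissible rate $\vp$ there are $t_1<0$ and a smooth solution $u$ of $u_t-\Delta u=e^u$ in $B_{3/2}\times(t_1,0)$ such that
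\begin{equation}\label{shape}
\big|u(x,t)+2\log\big(|x-\xi(t)|+e^{-\vp(t)}\big)\big|\le C.
\end{equation}
For $x\ne0$ this solution is smooth up to $t=0$. Moreover $u(x,0)-u^*(x)\to0$ as $x\to0$, and
\begin{equation}\label{clock}
u_t(x,0)<0\quad\text{for every }x\in S.
\end{equation}
\end{theorem}

We prescribe the height and the path of the peak and integrate the equation in the radial direction. In this way the unstable modes never have to be evolved in time. Property \eqref{clock} is what makes the final equation autonomous: near $S$, time is a smooth function of $(x,u)$. The acceleration of the peak is chosen to produce \eqref{clock}, which appears only at order $\e^2$.

Several ideas are borrowed. Integrating the heat equation in a space variable, from data that are flat in time, goes back to Tychonoff and is used in control theory \cite{LL,MRR,LR}. Norms with a shrinking radius of analyticity are standard in the Cauchy--Kovalevskaya theorem. Designing $f(x,u)$ to realize a given behavior is in the spirit of \cite{PR}. Moving singularities were constructed in \cite{SY} for power nonlinearities, and unbounded global solutions below the Joseph--Lundgren exponent in \cite{PY}.

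Section 2 contains estimates on two Volterra operators. In Section 3 we use them to prove Theorem \ref{local}. Theorem \ref{main} and Proposition \ref{radial} are proved in Section 4.

\section{Estimates on Volterra operators}

For $y\in\R^3$ put $r=|y|$, $D=r\partial_r$ and $H_l(y)=r^lP_l(y_3/r)$, where $P_l$ is the Legendre polynomial. Thus $H_0=1$, $H_1=y_3$ and $|H_l|\le r^l$. In formulas involving the index $l$ we always write $b=2l+1$. The linearization formula for Legendre polynomials \cite[\S6.8]{AAR} gives
\begin{equation}\label{prod}
H_kH_l=\sum_{j=0}^{k\wedge l}\beta_{klj}\,r^{2j}H_{k+l-2j},\qquad\beta_{klj}\ge0,\quad\sum_j\beta_{klj}=1.
\end{equation}
Let $z=\sum z_l(r)H_l$, and define $q=\sum q_lH_l$ by $q_l=Dz_l$. Using $\partial_3H_l=lH_{l-1}$ and $b\,y_3H_l=(l+1)H_{l+1}+lr^2H_{l-1}$, we get
\begin{align}
r^2\Delta z&=\sum_l(Dq_l+bq_l)H_l,\label{lap}\\
r^2\partial_3z&=\cD(z,q):=\sum_l\Big(\frac{l+1}{b}q_lH_{l+1}+\frac lb\,r^2(q_l+bz_l)H_{l-1}\Big).\label{drift}
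\end{align}

Fix $t_0\in\R$, an interval $J$, and positive functions $\rho\ge4$ and $d$ on $J$. We consider formal series
$$g=\sum_lg_lH_l=\sum_{l,n\ge0}g_{l,n}(\sigma)(t-t_0)^nH_l$$
with real coefficients continuous in $\sigma\in J$. We call $g$ \emph{scalar} if $g_l=0$ for $l\ge1$, and we write $\mathbf bg=\sum_lb\,g_lH_l$. For a positive weight $m$ on $J$ put
$$\|g\|_m=\sum_{l,n}\ \sup_J\frac{|g_{l,n}|\,\rho^ld^n}{m},\qquad\|g\|=\|g\|_1.$$
Suppose that a scalar series, denoted by $r^2$, is given, with $\|r^2\|\le16$. We use it to define products by \eqref{prod}, and $\cD$ by \eqref{drift}. Since $\rho^2\ge16$,
$$\|g\tilde g\|_{m\tilde m}\le\|g\|_m\|\tilde g\|_{\tilde m}.$$
In particular $\cB=\{g:\|g\|<\infty\}$ is a Banach algebra. By Cauchy's estimates,
\begin{equation}\label{cauchy}
\|g\|_m\le2M\quad\text{if $g$ is scalar, holomorphic for $|t-t_0|<2\sup d$, and }|g|\le Mm.
\end{equation}

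Let $0<\delta\le1$. We use two choices of $J,\rho,d$. In the integrals below, $h=\sigma-\tau$ and $\theta_\tau=\theta(\tau)$.

\smallskip
\noindent{\bf The inner setting.} Given $s_0\ge0$, let
$$J=(-\infty,s_0],\quad\theta=e^{\sigma-s_0},\quad\rho=12,\quad d=3\delta e^{-\theta}.$$
Note that $d\ge\delta$. For $Y=(w,p)$ put $[Y]_1=\|w\|_{\theta^2}+\|p\|_{\theta^2}$. Define $\cS G=(w,p)$ by
$$w_l(\sigma)=\int_{-\infty}^\sigma\frac{1-e^{-bh}}{b}G_l(\tau)\,d\tau,\qquad p_l(\sigma)=\int_{-\infty}^\sigma e^{-bh}G_l(\tau)\,d\tau,$$
so that $\partial_\sigma w_l=p_l$ and $\partial_\sigma p_l+bp_l=G_l$.

\begin{proposition}\label{inner}
In the inner setting:
\begin{itemize}
\item[(i)] $[\cS G]_1+[\cS(\mathbf bG)]_1\le C\|G\|_{\theta^2}$;
\item[(ii)] $[\cS(g\,\partial_tw)]_1\le C\delta^{-1}\|g\|_{\theta^2}\|w\|_{\theta^2}$ for scalar $g$;
\item[(iii)] if $V\in C(J)$ and $|V|\le e^{2\sigma}$, then $(w,p)\mapsto(w,p)+\cS(Vw)$ has an inverse of norm at most $C(s_0)$.
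\end{itemize}
\end{proposition}

\begin{proof}
The function $d$ is decreasing, so (i) follows from $\int\theta_\tau^2\,d\tau=\theta^2/2$ and $b\int e^{-bh}\theta_\tau^2\,d\tau\le\theta^2$.

Both kernels are bounded by $1$. In (ii), the product $n\,g_{0,j}w_{l,n}$ multiplies $(t-t_0)^{n-1+j}$, and
$$d(\sigma)^{n-1+j}\le\delta^{-1}d(\tau)^{n+j}e^{-n(\theta-\theta_\tau)},\qquad n\int_{-\infty}^\sigma\theta_\tau^4e^{-n(\theta-\theta_\tau)}d\tau\le\theta^3.$$
Summing over $l,n,j$ gives (ii).

Finally, if $|w_{l,n}|\rho^ld^n\le\theta^{2i}$, then both components of $\cS(Vw)$ satisfy the same bound with $e^{2s_0}\theta^{2i+2}/(2i+2)$ in place of $\theta^{2i}$. Hence the $j$-th iterate of $(w,p)\mapsto\cS(Vw)$ has norm at most $2e^{2js_0}/j!$, and the Neumann series converges.
\end{proof}

\noindent{\bf The outer setting.} Given $L\ge4$ and $K\ge1$, let
\begin{gather*}
J=[-L,0],\quad\theta=e^{\sigma/2},\quad\rho=4e^{-\sigma/L},\quad d=\delta e^{-\theta},\\
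m=\exp\Big(-\frac{\sigma+L}{2\sqrt L}+\frac{K\theta}\delta\Big),\qquad\omega=1+\frac{\sqrt K\,\theta}\delta.
\end{gather*}
For $Y=(z,q)$ put $[Y]_2=\|z\|_m+\|q\|_{m\omega}$. Let $M$ act on the $l$-th component of a pair by the matrix
$$M_l=\begin{pmatrix}0&1\\-2&-b\end{pmatrix},$$
and let $\cT X(\sigma)=\int_{-L}^\sigma e^{hM}X(\tau)\,d\tau$. For a single series $G$ we write $\cT G=\cT(0,G)$.

One eigenvalue of $M_l$ is close to $-1/l$, so the damping degenerates as $l\to\infty$. The slow decrease of $\rho$ compensates for this, and yields the decay rate $1/(2\sqrt L)$ in $m$.

\begin{proposition}\label{outer}
In the outer setting, with $C$ independent of $L$, $K$ and $\delta$:
\begin{itemize}
\item[(i)] $[e^{(\sigma+L)M}Y^0]_2\le C\sum_{l,n}|Y^0_{l,n}|(4e)^l\delta^n$ if $Y^0$ does not depend on $\sigma$;
\item[(ii)] $[\cT(MY)]_2\le C[Y]_2$;
\item[(iii)] $[\cT G]_2\le C\|G\|_{m\omega}$ and $[\cT(\mathbf bG)]_2\le C\|G\|_{m\theta^2}$;
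\item[(iv)] $[\cT G]_2\le C\delta K^{-1}\|G\|_{m\omega\theta^2}$;
\item[(v)] $[\cT(g\,\partial_tz)]_2\le CK^{-1/2}\|g\|_{\theta^2}\|z\|_m$ for scalar $g$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: The kernels.} Let $k$ solve $k''+bk'+2k=0$, $k(0)=0$, $k'(0)=1$. Then
$$e^{hM_l}=\begin{pmatrix}k'+bk&k\\-2k&k'\end{pmatrix},\qquad e^{hM_l}M_l=\begin{pmatrix}-2k&k'\\-2k'&k''\end{pmatrix}.$$
For $l=0$, $k=\frac2{\sqrt7}e^{-h/2}\sin\frac{\sqrt7h}2$. For $l\ge1$, $k=(e^{-\nu_-h}-e^{-\nu_+h})/(\nu_+-\nu_-)$, where
$$\frac2b\le\nu_-\le\frac4b,\qquad\frac b2\le\nu_+\le b,\qquad\nu_+-\nu_-\ge\frac b3.$$
Put $k_i(h)=|k^{(i)}(h)|e^{h/(4b)}$. In both cases
\begin{gather*}
k_0\le C\min(h,b^{-1})e^{-h/(4b)},\\
k_i\le C\big(b^{-1-i}e^{-h/(4b)}+b^{i-1}e^{-bh/4}\big)\qquad(i=1,2).
\end{gather*}
Consequently
\begin{equation}\label{ker}
k_0\le Ch,\qquad bk_0+k_1\le C,\qquad\int_0^\infty(k_0+bk_1+k_2)\,dh\le C.
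\end{equation}

\noindent{\it Step 2: The weights.} We have $\frac1{2\sqrt L}\le\frac1{4b}+\frac lL$. For $l=0$ this holds because $L\ge4$. For $l\ge1$ it follows from $b\le3l$ and the arithmetic-geometric mean inequality. Hence $\Pi=\rho^ld^n/m$ satisfies, for $\tau\le\sigma$,
\begin{equation}\label{weight}
\Pi(\sigma)\le\Pi(\tau)\,e^{h/(4b)}E,\qquad E:=e^{-\beta(\theta-\theta_\tau)},\quad\beta:=n+K/\delta.
\end{equation}
Since $d\theta_\tau=\frac12\theta_\tau\,d\tau$ and $h\theta_\tau\le2(\theta-\theta_\tau)$,
\begin{equation}\label{ints}
\int_{-L}^\sigma\theta_\tau E\,d\tau\le\frac2\beta,\qquad\int_{-L}^\sigma h\,\theta_\tau^2E\,d\tau\le\frac4{\beta^2}.
\end{equation}
From \eqref{ker}, \eqref{ints} and the fact that $\omega$ is increasing, we get
\begin{equation}\label{omega}
\int(k_0+k_1)\omega(\tau)E\,d\tau\le C+\frac{C\sqrt K}{\delta\beta}\le C,\qquad\int k_2\,\omega(\tau)E\,d\tau\le C\omega(\sigma).
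\end{equation}

\noindent{\it Step 3: End of proof.} Assertion (i) follows from \eqref{weight} with $\tau=-L$, from \eqref{ker} and from $m(-L)\ge1$. Assertion (ii) and the first part of (iii) follow from \eqref{weight} and \eqref{omega}. For the second part of (iii), note that
$$b\int(k_0+k_1)\theta_\tau^2\,d\tau\le C\int\theta_\tau^2\,d\tau+b\int k_1\,dh\le C.$$
For (iv), the two components are controlled by
\begin{gather*}
\int k_0\,\omega(\tau)\theta_\tau^2E\,d\tau\le\frac{C\sqrt K}{\delta\beta^2}\le\frac{C\delta}K,\\
\int k_1\,\omega(\tau)\theta_\tau^2E\,d\tau\le\frac{C\omega}{\beta}\le\frac{C\delta\omega}K.
\end{gather*}
In (v), the product $n\,g_{0,j}z_{l,n}$ multiplies $(t-t_0)^{n-1+j}$, and $d(\sigma)^{j-1}\le e\delta^{-1}d(\tau)^j$. We apply \eqref{weight} with the index $(l,n)$. As $\beta^2\ge4nK/\delta$ and $\beta\ge n$,
\begin{gather*}
\frac n\delta\int k_0\theta_\tau^2E\,d\tau\le\frac{Cn}{\delta\beta^2}\le\frac CK,\\
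\frac n\delta\int k_1\theta_\tau^2E\,d\tau\le\frac{Cn\theta}{\delta\beta}\le\frac{C\omega}{\sqrt K}.
\end{gather*}
Summing over $l,n,j$ gives (v).
\end{proof}

\section{Estimates on solutions with a moving peak}

Put $a(t)=1-2t$ and $c(t)=\e a(t)$, so that $\xi'=ce_3$. The function $u(x,t)=v(x-\xi(t),t)$ solves $u_t-\Delta u=e^u$ if and only if
\begin{equation}\label{mov}
\Delta v+e^v=v_t-c\,\partial_3v.
\end{equation}
We first construct a solution which is singular at $y=0$ for all times.

\begin{proposition}\label{sing}
For small $\e>0$, equation \eqref{mov} has a solution $u^*+W$ in $\{0<|y|<3,\ |t|<1\}$, where
\begin{equation}\label{W}
W=\sum_{l,j,n\ge0}\alpha_{l,j,n}H_l\,r^{2j}t^n,\qquad\sum|\alpha_{l,j,n}|\,12^l\,72^{j+n}\le C\e,
\end{equation}
and $W(0,t)=0$. Moreover $Z:=(\partial_t-c\,\partial_3)(u^*+W)$ satisfies
\begin{equation}\label{Z}
Z(y,0)=-\tfrac9{11}\e^2+O(\e^3)\quad\text{uniformly for }y\in S.
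\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: Existence.} With $\cL=r^2\Delta+2$, the equation for $W$ is
\begin{equation}\label{eqW}
\cL W=r^2W_t-c\,r^2\partial_3W+2cy_3-2(e^W-1-W).
\end{equation}
Let $\cA$ be the space of series as in \eqref{W}, with the norm
$$\|W\|_\cA=\sum|\alpha_{l,j,n}|\,12^{\,l+2j+2n}\binom{j+n}{n}^{-1}.$$
It is a Banach algebra, by \eqref{prod} and the inequality $\binom{j+n}n\binom{j'+n'}{n'}\le\binom{j+j'+n+n'}{n+n'}$. Since $\binom{j+n}n\le2^{j+n}$, this norm dominates the sum in \eqref{W}. It therefore dominates, up to constants, every $C^k$ norm on $\{|y|\le3,\ |t|\le1\}$.

By \eqref{lap}, $\cL$ multiplies $H_lr^{2j}$ by $\mu_{l,j}=2j(2j+2l+1)+2$. So $\cL^{-1}$ is bounded on $\cA$, and it commutes with multiplication by $c$. The operator $\cL^{-1}r^2\partial_t$ sends the monomial with index $(l,j,n)$ to a multiple of the one with index $(l,j+1,n-1)$, and multiplies its norm by $(j+1)/\mu_{l,j+1}\le1/6$. By \eqref{drift},
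$$r^2\partial_3(H_lr^{2j})=\frac{2j(l+1)}{b}H_{l+1}r^{2j}+\frac{l(2j+b)}bH_{l-1}r^{2j+2}.$$
As $2j\le\mu_{l+1,j}$ and $2j+b\le\mu_{l-1,j+1}$, the operator $\cL^{-1}r^2\partial_3$ is bounded too.

We apply $\cL^{-1}$ to \eqref{eqW}. Since $I-\cL^{-1}r^2\partial_t$ is invertible, the analytic implicit function theorem gives a solution
$$W=\e w_1+\e^2w_2+O(\e^3)\quad\text{in }\cA.$$
At $y=0$, equation \eqref{eqW} reads $e^W=1$.

\smallskip
\noindent{\it Step 2: Proof of \eqref{Z}.} The coefficients $w_1,w_2$ are the unique solutions in $\cA$ of
$$(\cL-r^2\partial_t)w_1=2ay_3,\qquad(\cL-r^2\partial_t)w_2=-ar^2\partial_3w_1-w_1^2.$$
Since $\mu_{1,0}=2$, $\mu_{1,1}=12$ and $a'=-2$,
$$w_1=\Big(a-\frac{r^2}6\Big)y_3,\qquad\partial_3w_1=a-\frac{r^2}6-\frac{y_3^2}3.$$
Using $y_3^2=\frac13r^2+\frac23H_2$, the right-hand side of the equation for $w_2$ equals
$$-a^2\Big(\frac43r^2+\frac23H_2\Big)+ar^2\Big(\frac7{18}r^2+\frac49H_2\Big)-r^4\Big(\frac{r^2}{108}+\frac{H_2}{54}\Big).$$
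We have $\mu_{0,1}=8$, $\mu_{0,2}=22$, $\mu_{2,0}=2$ and $\mu_{2,1}=16$. It follows that
$$w_2=-a^2\Big(\frac{r^2}6+\frac{H_2}3\Big)+ar^2\Big(\frac{19r^2}{396}+\frac{H_2}9\Big)+r^4(\gamma_0r^2+\gamma_2H_2),$$
with constants $\gamma_0,\gamma_2$ whose values are not needed. At $t=0$ and $r=1$ we obtain
$$\partial_tw_2=\frac1{66}+\frac53y_3^2,\qquad\partial_tw_2-a\,\partial_3w_1=-\frac9{11}+2y_3^2.$$
Now $Z=W_t+2cy_3r^{-2}-c\,\partial_3W$. On $S$ we have $r^2=1+\e y_3-\e^2/4$, and therefore
$$Z(y,0)=2\e y_3(r^{-2}-1)+\e^2\Big(-\frac9{11}+2y_3^2\Big)+O(\e^3)=-\frac9{11}\e^2+O(\e^3).\qedhere$$
\end{proof}

We now replace the singularity by a smooth collapsing peak. Let $U$ be the radial solution of $\Delta U+e^U=0$ in $\R^3$ with $U(0)=0$, and put
$$\Phi(\sigma)=U(e^\sigma)+2\sigma-\log2,\qquad V=2e^\Phi.$$
Since $U\le0$, we have $V\le e^{2\sigma}$ and $0\le2-\Phi'\le e^{2\sigma}/3$. Also
\begin{equation}\label{emden}
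\Phi''+\Phi'+2(e^\Phi-1)=0.
\end{equation}
The coercive function $\frac12\Phi'^2+2(e^\Phi-1-\Phi)$ has derivative $-\Phi'^2$. Hence $(\Phi,\Phi')\to(0,0)$ as $\sigma\to+\infty$.

\medskip
\noindent{\bf Proof of Theorem \ref{local}.} The constants are chosen in the following order: first $K$, $\eta$, $\varsigma$ in Step 2, then $s_0$, then $\e$. None of them depends on $\vp$.

Put $\lambda=e^{-\vp}$. We work near a time $t_0<0$, which is taken as close to $0$ as needed. Let $\delta$ be a fixed small multiple of the number $\delta(t_0)$ of Definition \ref{adm}. By Cauchy's estimates we can arrange that
\begin{equation}\label{disc}
|\vp(t)-\vp(t_0)|+\delta|\vp'(t)|\le\eta\,\vp(t_0)\quad\text{and}\quad|t|<1\qquad\text{for }|t-t_0|<6\delta,
\end{equation}
where $\eta\le1/8$. We still have $\delta^2\vp(t_0)\to\infty$ as $t_0\to0$.

\smallskip
\noindent{\it Step 1: The region $r\le e^{s_0}\lambda(t)$.} We use the inner setting, with $r=\lambda(t)e^\sigma$. By \eqref{cauchy} and \eqref{disc},
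$$\|r^2\|_{\theta^2}\le2e^{2s_0-\vp(t_0)},\qquad\|\vp'\|\le\vp(t_0)/\delta,\qquad\|c\|\le6\e.$$
We look for
$$v=U(r/\lambda)+2\vp+w=u^*+\Phi(\sigma)+w,\qquad p_l=\partial_\sigma w_l.$$
On the coefficients $w_l$ we have $D=\partial_\sigma$, and the time derivative at fixed $y$ is $\partial_t+\vp'\partial_\sigma$. By \eqref{lap} and \eqref{drift}, equation \eqref{mov} becomes $\partial_\sigma p_l+bp_l=G_l$, where $G=-Vw+G_1$ and
$$G_1=-V(e^w-1-w)+r^2\partial_tw+r^2\vp'(p+\Phi')-c\,\cD(w,p)+c(2-\Phi')H_1.$$
It suffices to solve $Y+\cS(Vw)=\cS G_1$ for $Y=(w,p)$.

Put $\nu=e^{-\vp(t_0)}\vp(t_0)/\delta$, which tends to $0$ as $t_0\to0$. We use Proposition \ref{inner}(ii) for $r^2\partial_tw$, and Proposition \ref{inner}(i) for the other terms; the factor $\mathbf b$ there absorbs the coefficient of $w_l$ in $\cD$. On a ball $[Y]_1\le\varrho\le1$, the map $Y\mapsto\cS G_1$ then has Lipschitz constant at most $C(s_0)(\varrho+\e+\nu)$. Its value at $0$ has norm at most $C(s_0)(\e+\nu)$. By Proposition \ref{inner}(iii) and the contraction principle, if $\e$ is small in terms of $s_0$ and $\nu\le\e$, there is a solution with
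\begin{equation}\label{core}
\|w\|_{\theta^2}+\|p\|_{\theta^2}\le C(s_0)\e\le1.
\end{equation}

\noindent{\it Step 2: The region $e^{s_0}\lambda(t)\le r\le2$.} Put
$$\Lambda=\vp+\log2-s_0,\qquad L=\Lambda(t_0),\qquad\kappa=\Lambda/L.$$
We use the outer setting, with $r=2e^{\kappa(t)\sigma}$. Thus $\sigma=-L$ corresponds to $r=e^{s_0}\lambda(t)$, and $\sigma=0$ to $r=2$.

For $t_0$ near $0$, \eqref{disc} gives $|\kappa-1|+\delta|\kappa'|\le2\eta$ on the disc, and so $|r^2|\le4e^{3\sigma/2}$ there. By \eqref{cauchy},
\begin{equation}\label{coef}
\|r^2\|\le8,\qquad\|\kappa-1\|\le4\eta,\qquad\|r^2\|_{\theta^2}+\delta\|r^2\kappa'\sigma\|_{\theta^2}\le C.
\end{equation}
We regard $W$ and $\dot W:=\sum2j\,\alpha_{l,j,n}H_lr^{2j}t^n$ as elements of $\cB$. Since $\rho\le4e<12$ and $\|t\|\le1$, \eqref{W} gives $\|W\|+\|\dot W\|\le C\e$.

The function $\log m$ is convex, and $\delta\sqrt L\to\infty$. Hence, as $t_0\to0$,
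\begin{equation}\label{mend}
\log m(-L)=\frac{Ke^{-L/2}}\delta\to0,\qquad\log m(0)=-\frac{\sqrt L}2+\frac K\delta\to-\infty.
\end{equation}
So we may assume $m\le e$ on $J$, and then $\|z\|\le e\|z\|_m$.

We look for $v=u^*+W+z$, and put $q_l=Dz_l$, $Y=(z,q)$. On the coefficients we now have $D=\kappa^{-1}\partial_\sigma$, and the time derivative at fixed $y$ is $\partial_t-\kappa'\sigma D$. Subtracting the equation for $u^*+W$, we find that \eqref{mov} becomes $\partial_\sigma Y=\kappa\big(MY+(0,G)\big)$, with
$$G=-2\big(e^W(e^z-1)-z\big)+r^2\partial_tz-r^2\kappa'\sigma q-c\,\cD(z,q).$$
To match $v$ and $\partial_rv$ with Step 1, we impose
$$Y(-L)=Y^0:=\big(\Phi(s_0)+w(s_0)-W(-L),\ \Phi'(s_0)+p(s_0)-\dot W(-L)\big).$$
We must therefore solve
\begin{equation}\label{fix}
Y=e^{(\sigma+L)M}Y^0+\cT\big(M(\kappa-1)Y\big)+\cT(\kappa G).
\end{equation}

On a ball $[Y]_2\le\varsigma\le1/e$, Proposition \ref{outer} and \eqref{coef} give the following Lipschitz constants for the terms of \eqref{fix}.
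\begin{itemize}
\item The term with $\kappa-1$ contributes $C\eta$, by (ii).
\item The term $e^W(e^z-1)-z$ contributes $C(\e+\varsigma)$, by the first part of (iii).
\item The term $r^2\partial_tz$ contributes $CK^{-1/2}$, by (v).
\item The term $r^2\kappa'\sigma q$ contributes $CK^{-1}$, by (iv).
\item The term $c\,\cD(z,q)$ contributes $C\e$, by (iii). Indeed, the part of $\cD$ containing $q$ has $\|\cdot\|_{m\omega}$ norm at most $C\|q\|_{m\omega}$. The remaining part is $\mathbf b\tilde G$, where $\tilde G=r^2\sum_{l\ge1}\frac l{2l-1}z_lH_{l-1}$ satisfies $\|\tilde G\|_{m\theta^2}\le C\|z\|_m$.
\end{itemize}
We fix $K$ large and $\eta,\varsigma$ small, so that the sum of these constants is at most $1/2$ for small $\e$. By Proposition \ref{outer}(i) and \eqref{core}, the image of $0$ has norm at most
$$C\big(|\Phi(s_0)|+|\Phi'(s_0)|\big)+C(s_0)\e.$$
We fix $s_0$ large and then $\e$ small, so that this is at most $\varsigma/2$ and the right-hand side of \eqref{Z} is negative. Then \eqref{fix} has a solution with
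\begin{equation}\label{neck}
\|z\|_m\le\varsigma.
\end{equation}

\noindent{\it Step 3: Regularity.} Let $t$ be real with $|t-t_0|<\delta/3$. In both settings $r\le2<\rho$ and $\delta/3<\inf d$. Hence the series converge, together with their derivatives in $t$ and in the angular variables. By the differential systems, so do their first two radial derivatives. The products in $\cB$ agree with pointwise products.

We obtain a function $v$ which solves \eqref{mov} in each of the two regions, and $v,\nabla v$ are continuous across $r=e^{s_0}\lambda(t)$. It is therefore a distributional solution for $0<r<2$. It is bounded near $y=0$. Cutting test functions off at distance $\varrho$ from $y=0$ produces errors $O(\varrho)$, so $v$ is a distributional solution in all of $B_2$. By parabolic regularity $v$ is smooth. Since the equation is analytic, $v$ is real analytic in $y$ \cite{Fr}.

\smallskip
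\noindent{\it Step 4: The solution does not depend on $t_0$.} The function $v$ is axially symmetric, so its Taylor series at $y=0$ has the form $\sum v_{l,j}(t)r^{2j}H_l$. By \eqref{core}, $w_l=O(r^2)$. Hence $v_{0,0}=2\vp$, and $v_{l,0}=0$ for $l\ge1$. We have
$$\Delta(r^{2j}H_l)=2j(2j+b)r^{2j-2}H_l.$$
So, for $j\ge1$, equation \eqref{mov} expresses $v_{l,j}$ through coefficients of lower degree and their time derivatives. By induction on $l+2j$, the Taylor series is determined by $\vp$ and $c$.

By analyticity in $y$, the solutions obtained for different $t_0$ agree wherever their time intervals overlap. They define one smooth solution $v$ in $B_2\times(t_1,0)$.

\smallskip
\noindent{\it Step 5: End of proof.} We evaluate \eqref{core} and \eqref{neck} at $t=t_0$. This gives
\begin{align*}
|v-U(r/\lambda)-2\vp|&\le1&&\text{for }r\le e^{s_0}\lambda,\\
|v-u^*-W|&\le\varsigma\,m(\log(r/2))\le1&&\text{for }e^{s_0}\lambda\le r<2.
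\end{align*}
Since $U(s)+2\log(1+s)$ is bounded on $[0,\infty)$, it follows that $|v+2\log(r+\lambda)|\le C$. By \eqref{mend} and the definition of $m$,
$$v(\cdot,t)\to u^*+W(\cdot,0)\quad\text{locally uniformly in }B_2\setminus\{0\},\quad\text{as }t\to0.$$

Put $u(x,t)=v(x-\xi(t),t)$ for $x\in B_{3/2}$, taking $t_1$ closer to $0$ if necessary. Then \eqref{shape} holds. Away from $x=0$ the solution stays bounded as $t\to0$, so by interior estimates it is smooth up to $t=0$. Its final value is $u^*+W(\cdot,0)$, and $W(0,0)=0$. Finally, by the equation and Proposition \ref{sing},
$$u_t(\cdot,0)=\Delta u(\cdot,0)+e^{u(\cdot,0)}=Z(\cdot,0),$$
which is negative on $S$. \qed

\section{Applications}

\subsection{Equations with autonomous source terms}
We first show that the growth of admissible rates is unrestricted.

\begin{lemma}\label{fast}
If $\Psi$ is locally bounded on $[-1,0)$, there is an admissible rate $\psi$ with $\psi\ge\Psi$ near $0$.
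\end{lemma}

\begin{proof}
Let $\beta=1/(1+|\Psi|)$ on $[-1,0)$, $\beta=1$ on $(-\infty,-1)$ and $\beta=0$ on $[0,\infty)$. The function $\varrho(s)=\inf_t(\beta(t)+|s-t|/2)$ is $\frac12$-Lipschitz. For $t<0$ it satisfies $0<\varrho(t)\le\min(\beta(t),|t|/2)$. Put
$$g(z)=\int_\R\frac{ds}{(z-s)^2+\varrho(s)^2}.$$
For $t<0$, the quantities $(t-s)^2+\varrho(s)^2$ and $(t-s)^2+\varrho(t)^2$ are comparable. Hence $g(t)$ is comparable to $1/\varrho(t)$. If $c_0$ is a small absolute constant and $|z-t|<c_0\varrho(t)$, replacing $t$ by $z$ changes the denominator by at most half of its value. So $g$ is holomorphic in this disc, and $|g(z)|\le2g(t)$. Then $\psi=g^3$ is admissible with $\delta=c_0\varrho$, and $\psi\ge1/\varrho\ge\Psi$ near $0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} We work on the time interval $[-T,0)$, and translate it at the end. In this proof constants may depend on $\Omega,f_0,x_0,\psi$, but not on $T$.

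\smallskip
\noindent{\it Step 1: Scaling.} For small $R>0$, apply Theorem \ref{local} with the admissible rate $\vp(t)=\frac12\psi(R^2t)$. Call the resulting solution $\hat u$, and put
$$v(x,t)=\hat u\big((x-x_0)/R,\,t/R^2\big)-2\log R.$$
By \eqref{shape}, $v\ge-2\log R-C$ with $C$ independent of $R$. We fix $R$ so small that $B:=x_0+B_{3R/2}$ is compactly contained in $\Omega$, that $v\ge0$, and that $f_0(x,v)=e^v$ in $B$. Then $v$ solves $v_t-\Delta v=f_0(x,v)$, and
$$\sup_Bv(\cdot,t)=\psi(t)+O(1),\qquad\lim_{x\to x_0}\big(v(x,0)-u^*(x-x_0)\big)=0.$$
By \eqref{clock} there are $c_1,\tau_1>0$ and a closed spherical shell $A\subset B\setminus\{x_0\}$ surrounding $x_0$, such that $v$ is defined for $t\ge-\tau_1$ and
$$v_t\le-2c_1\quad\text{on }A\times[-\tau_1,0].$$
Choose a thinner concentric closed shell $A'$ in the interior of $A$. Let $\chi:\R^3\to[0,1]$ be smooth, equal to $1$ on the bounded component of $\R^3\setminus A'$ and to $0$ on the unbounded one. Let $\zeta\in C_c^\infty(B\setminus\{x_0\})$ satisfy $\zeta\ge0$ and $\zeta=1$ on $A$.

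\smallskip
\noindent{\it Step 2: Gluing.} For $T<\tau_1/2$, let $\tilde u$ solve $\tilde u_t-\Delta\tilde u=f_0(x,\tilde u)$ in $\Omega$, with zero boundary values and $\tilde u(\cdot,-T)=\zeta v(\cdot,-T)$. These initial data are nonnegative, and bounded in every $C^k$ uniformly in $T$. Hence, for small $T$, $\tilde u$ exists on $[-T,0]$ and is nonnegative and uniformly bounded. By local Schauder estimates, all its derivatives are bounded on $A\times[-T,0]$, uniformly in $T$.

On $A$, the functions $\tilde u$ and $v$ solve the same equation and agree at $t=-T$. So all derivatives of $\tilde u-v$ vanish on $A\times\{-T\}$, and
\begin{equation}\label{close}
\|\tilde u-v\|_{C^k(A\times[-T,0])}\le C_kT\quad\text{for every }k.
\end{equation}
Put
$$u=\chi v+(1-\chi)\tilde u,\qquad\mu=u_t-\Delta u-f_0(x,u).$$
Then $u\ge0$, $u(\cdot,-T)\in C_c^\infty(\Omega)$, $u=0$ on $\partial\Omega$, and $\mu=0$ for $x\notin A'$.

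On $A\times[-\tau_1,-T]$ we set $u=v$ and $\mu=0$. With this extension, $u$ and $\mu$ are smooth on $A\times[-\tau_1,0]$. By \eqref{close}, on this set and for small $T$,
\begin{equation}\label{small}
\|u\|_{C^k}\le C_k,\qquad\|\mu\|_{C^k}\le C_kT,\qquad u_t\le-c_1.
\end{equation}

\noindent{\it Step 3: Eliminating time.} For $x\in A$, the map $t\mapsto s=u(x,t)-u(x,0)$ is a diffeomorphism of $[-\tau_1,0]$ onto an interval $[0,s_1(x)]$ with $s_1\ge c_1\tau_1$. By \eqref{small}, its inverse $t=\Theta(x,s)$ is bounded in every $C^k$, uniformly in $T$. The function
$$G(x,s)=\mu(x,\Theta(x,s))$$
is therefore $O(T)$ in every $C^k$. It vanishes for $s\ge CT$ and for $x\notin A'$, so we can extend it by zero to $\overline\Omega\times[0,\infty)$.

We extend $G$ to $s<0$ by Seeley's operator \cite{Se}. This is a linear extension operator which is bounded in every $C^k$ and acts in the variable $s$ only; we choose it to give functions vanishing for $s\le-1$. Define
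$$F_T(x,u)=G\big(x,\,u-u(x,0)\big)\quad\text{for }x\in A,\qquad F_T=0\quad\text{otherwise}.$$
Then $\|F_T\|_{C^k}\le C_kT$, and $F_T$ is supported in a fixed compact set $\mathcal K=A'\times[-C,C]$. By construction, $F_T(x,u(x,t))=\mu(x,t)$ in $\Omega\times[-T,0)$. Hence $u$ solves
$$u_t-\Delta u=f_0(x,u)+F_T(x,u).$$
It equals $v$ near $x_0$, and it is bounded outside every neighborhood of $x_0$. Translating time by $T$, we obtain (i)--(iv). \qed

\subsection{Radially symmetric equations}
We use the following facts from \cite{An,CP}. Let $z\not\equiv0$ be a radial solution of $z_t-\Delta z=g(|x|,t)z$, with $g$ bounded, in a ball or an annulus. Suppose that on each boundary sphere $z$ is either always zero or never zero. Then the number of zeros of $z(\cdot,t)$, as a function of $|x|$, is finite for positive times and nonincreasing. In a ball it drops at every time at which $z(0,t)=0$.

\medskip
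\noindent{\bf Proof of Proposition \ref{radial}.} We follow \cite{MM,FP}. Applying these facts to $z=u_t$, we see that $u_t(0,t)\ne0$ for $t$ near $T$. So $M(t):=u(0,t)$ is increasing near $T$, and tends to $\infty$.

Let $\phi$ be the radial steady state which equals $u^*$ near the origin. Since $F$ is bounded, $(r^2\phi')'\le Cr^2$. Hence $\phi$ is bounded above away from $0$, and exists on $(0,R]$. The function $u-\phi$ is negative near $r=0$ and constant in time at $r=R$. Therefore its number of zeros in $(0,R)$ stays bounded as $t\to T$.

For large $n$ define $t_n$ by $M(t_n)=n$. If $e^n(t_{n+1}-t_n)$ is bounded, then $T-t_n\le Ce^{-n}$ and \eqref{typeI} follows. Otherwise, along a subsequence, there are $s_n\in[t_n+e^{-n},t_{n+1}]$ with $M(s_n)-M(s_n-e^{-n})\to0$. Put $\lambda_n=e^{-M(s_n)/2}$ and
$$v_n(x,t)=u(\lambda_nx,s_n+\lambda_n^2t)-M(s_n),\qquad-1\le t\le0.$$
Then $v_n\le0$ and $v_n(0,t)\to0$. On any fixed ball, $\partial_tv_n-\Delta v_n=e^{v_n}\in(0,1]$ for large $n$. By Harnack's inequality and interior estimates, a subsequence converges in $\R^3\times(-1,0)$ to a radial solution $v$ with $v(0,t)=0$. The argument of Step 4 in Section 3, with $c=0$, gives $v=U$.

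The linearization of \eqref{emden} at $0$ has non-real roots, so $U-u^*=\Phi(\log r)$ changes sign infinitely many times. Hence the number of zeros of $u-\phi$ is unbounded as $t\to T$, a contradiction. \qed

\end{document}
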